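\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{\sc Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{$L^p$-estimates for the Gru\v{s}in wave equation\\
by way of the Poisson semigroup}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G:=-(\Delta_x+|x|^2\partial_u^2)$ be the Gru\v{s}in operator on
$\R^n\times\R$. We give a short proof that
$\exp(it\sqrt G)(1+G)^{-\alpha/2}$ is bounded on $L^p(\R^{n+1})$ whenever
$1\le p\le\infty$ and $\alpha>n|1/p-1/2|$. For $n=1$ and data supported in a
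strip $|x|\le C$, this is the main theorem of R.~Meyer's thesis. We need no
condition on the support, and we also obtain the higher dimensional estimates
that he conjectured. The proof uses an exact formula for a derivative of the
Poisson kernel at complex time and one integration by parts.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Context and background}

Let $L$ be a nonnegative selfadjoint differential operator of second order on a
space of dimension $d$. The Cauchy problem
\[
 \partial_t^2v+Lv=0,\qquad v|_{t=0}=f_0,\qquad \partial_tv|_{t=0}=f_1
\]
has the solution $v=\cos(t\sqrt L)f_0+L^{-1/2}\sin(t\sqrt L)f_1$. The loss of
$L^p$-regularity at a fixed time is measured by the exponents $\alpha$ for which
\begin{equation}\label{wave}
 \frac{\cos(t\sqrt L)}{(1+L)^{\alpha/2}}
 \quad\text{and}\quad
 \frac{\sin(t\sqrt L)}{\sqrt L\,(1+L)^{(\alpha-1)/2}}
\end{equation}
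are bounded on $L^p$.

\subsubsection*{Elliptic operators}

For the Euclidean Laplacian the critical exponent is $(d-1)|1/p-1/2|$, by the
work of Miyachi \cite{Mi} and Peral \cite{Pe}. Seeger, Sogge and Stein \cite{SSS}
obtained the same exponent on compact manifolds, using Fourier integral
operators.

\subsubsection*{Sub-Laplacians}

On Heisenberg groups, M\"uller and Stein \cite{MSt} proved that the operators
\eqref{wave} are bounded for $\alpha>(d-1)|1/p-1/2|$, where $d$ is the
topological dimension. M\"uller and Seeger \cite{MSe} treated groups of
Heisenberg type and reached the endpoint for $1<p<\infty$. Martini and M\"uller
\cite{MM} proved the non-endpoint result on M\'etivier groups by means of Fourier
integral operators with complex phase. Martini, M\"uller and Nicolussi Golo
\cite{MMN} showed that the threshold $(d-1)|1/p-1/2|$ cannot be lowered for any
bracket-generating sub-Laplacian.

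\subsubsection*{The Gru\v{s}in operator}

We consider
\[
 G:=-(\Delta_x+|x|^2\partial_u^2),\qquad (x,u)\in\R^n\times\R,
\]
so that $d-1=n$. Transference from the Heisenberg group of dimension $2n+1$ only
gives the range $\alpha>2n|1/p-1/2|$. In his thesis \cite{Me}, Meyer proved the
estimates for $n=1$ and $\alpha>|1/p-1/2|$, for data supported in a fixed strip
$|x|\le C$, and he conjectured their analogue for $n\ge2$. His argument decomposes
the joint spectrum of $G$ and $i\partial_u$. It rests on a delicate analysis of
the projection kernels and on a nonlinear change of variables. To our knowledge
it has so far been the only proof of this theorem. For $n\ge2$, Jotsaroop and
Thangavelu \cite{JT} showed that $G^{-1/2}\sin\sqrt G$ is bounded on $L^p$ when
$|1/p-1/2|<1/(n+2)$, and they expected $1/n$ to be the right bound.

\subsection{The main result}

Throughout, $n\ge1$ and $L^p=L^p(\R^{n+1})$.

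\begin{Theorem}\label{T1}
Let $1\le p\le\infty$, $\alpha>n|1/p-1/2|$ and $t\in\R$. Then the operators
\[
 \frac{\exp(it\sqrt G)}{(1+G)^{\alpha/2}},\qquad
 \frac{\cos(t\sqrt G)}{(1+G)^{\alpha/2}},\qquad
 \frac{\sin(t\sqrt G)}{\sqrt G\,(1+G)^{(\alpha-1)/2}}
\]
extend to bounded operators on $L^p$.
\end{Theorem}

The case $n=1$ contains Theorems 1 and 2 of \cite{Me}, with constants that do not
depend on the strip. The case $n\ge2$ contains the conjecture on wave estimates
made there, and $\alpha=1$ gives the range expected in \cite{JT}. We deduce
Theorem \ref{T1} from the following bound for the Poisson semigroup.

\begin{Theorem}\label{T2}
Let $\re z>0$ and $\eps:=\re z/|z|$. Then
\[
 \|e^{-z\sqrt G}\|_{1\to1}\le C_n\,\eps^{-n/2}\log(2/\eps).
\]
\end{Theorem}

\subsubsection*{A short sketch of the proof}

Theorem \ref{T2} reduces to an $L^1$-estimate for a kernel of the form
\[
 K(x,u)=\int_\R W(\tau)\,D(\tau)^{-k}\,d\tau,\qquad D(\tau)=g(\tau)-i\tau u .
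\]
Here $W$ and $g$ are elementary functions that do not depend on $u$, and
$\re D\ge\eps$. Since $D$ never vanishes, the singularities of Mehler's formula
at imaginary time require no decomposition. Taking absolute values inside the
integral would miss the desired bound by about $\eps^{-1/2}$. One integration by
parts shows that only those points matter at which both $D$ and
$D'=\partial_\tau D$ are small. The combination $\tau D'-D$ does not depend on
$u$, and up to a small error it is a multiple of a real quadratic polynomial in
$x$. So for fixed $\tau$ the variable $u$ is confined to a short interval and $x$
to a thin spherical shell. The thinness of the shell provides the missing factor.

\subsubsection*{Relation to earlier methods}

Several ingredients are borrowed. Greiner, Holcman and Kannai \cite{GHK} derived
contour integrals for the Gru\v{s}in and Heisenberg wave kernels from the heat
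kernel, and our formula for $K$ is of the same kind. Combining subordination with
Mehler's formula to prove sharp $L^1$-bounds is the method of \cite{MSe}, where an
approximate subordination to the Schr\"odinger group is followed by several
decompositions. The alternative between integration by parts and an estimate of
measure already appears in \cite{MSt} and \cite{Me}. We implement it with a
regularized integration by parts, a familiar device in stationary phase
estimates. Passing from a holomorphic semigroup to smoothed wave operators is
also standard; see for instance \cite{KW}. What we add is the observation that, at
complex time, the whole kernel can be estimated in one piece through Lemma
\ref{calc} below. No result of the papers just cited is used in the proof.

\subsection{Organization of this paper}

Section 2 fixes conventions and recalls Mehler's formula. In Section 3 we reduce
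both theorems to Proposition \ref{main}, the estimate for $K$. Section 4 collects
the elementary facts about $W$ and $D$ that we need, and Section 5 proves the
proposition.

\section{Preliminaries}

\subsection{Operator norms and integral kernels}

We write $a\lesssim b$ if $a\le Cb$ with $C$ depending only on $n$. In Section
\ref{red1} the constant may also depend on $p$, $t$, the exponents and the symbol.
For a bounded operator $T$ on $L^2$ we put
\[
 \|T\|_{p\to p}:=\sup\big\{|\langle Tf,h\rangle|\,;\
 f,h\in L^1\cap L^\infty,\ \|f\|_p\le1,\ \|h\|_{p'}\le1\big\}.
\]
If this is finite, then $T$ extends to a bounded operator on $L^p$; for $p=\infty$
one takes the adjoint of the extension of $T^*$ to $L^1$. The triangle inequality
for $\|\cdot\|_{p\to p}$ holds for sums and integrals that converge absolutely in
the $L^2$ operator norm. If $T$ has an integral kernel, then $\|T\|_{1\to1}$ is at
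most the supremum, over the input variable, of the $L^1$-norm of the kernel in the
output variable.

\subsection{The Gru\v{s}in operator and Mehler's formula}

The operator $G$ is nonnegative and essentially selfadjoint on
$C_0^\infty(\R^{n+1})$. It is homogeneous of degree $2$ under
$(x,u)\mapsto(rx,r^2u)$. Hence, for bounded Borel functions $F$,
\begin{equation}\label{scale}
 \|F(r\sqrt G)\|_{p\to p}=\|F(\sqrt G)\|_{p\to p},\qquad r>0 .
\end{equation}
The Fourier transform in $u$ turns $G$ into the family
$H_\eta:=-\Delta_x+\eta^2|x|^2$. Mehler's formula (see \cite{Th}) states that, for
$\re s>0$ and $\eta\in\R\setminus\{0\}$, the kernel of $e^{-sH_\eta}$ at $(x,y)$ is
\begin{equation}\label{mehler}
 \Big(\frac{\eta}{2\pi\sinh2s\eta}\Big)^{n/2}e^{-\eta A(2s\eta)/2},
 \qquad
 A(\zeta):=\frac{(|x|^2+|y|^2)\cosh\zeta-2x\cdot y}{\sinh\zeta}.
\end{equation}
The branch of the power is the one that is holomorphic in $s$ and positive for
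$s>0$. We have
$2A(\zeta)=|x-y|^2\coth(\zeta/2)+|x+y|^2\tanh(\zeta/2)$. The partial fraction
expansions of $\coth$ and $\tanh$ therefore give, with symmetric summation,
\begin{equation}\label{pf}
 A(\zeta)=\sum_{j\in\Z}\frac{c_j}{\zeta_j},\qquad
 \zeta_j:=\zeta-i\pi j,\qquad c_j:=|x-(-1)^jy|^2\ge0 .
\end{equation}

\section{Reductions}

\subsection{Reduction to the Poisson semigroup}\label{red1}

\begin{proof}[Proof of Theorem \ref{T1}, assuming Theorem \ref{T2}]
Fix $\beta$ with $n|1/p-1/2|<\beta<\alpha$. The operator $e^{-z\sqrt G}$ is a
contraction on $L^2$, and its adjoint is $e^{-\bar z\sqrt G}$. Theorem \ref{T2},
duality and the Riesz--Thorin theorem give
\begin{equation}\label{poissonp}
 \|e^{-z\sqrt G}\|_{p\to p}\lesssim(|z|/\re z)^\beta,\qquad \re z>0 .
\end{equation}

Let $a$ be a symbol of order $-\alpha$ on $\R$. Choose $\chi\in C_0^\infty(-2,2)$
with $\chi=1$ on $[-1,1]$, and put $a_0:=a\chi$ and
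$a_j(\mu):=a(2^j\mu)(\chi(\mu)-\chi(2\mu))$ for $j\ge1$. Then
$a(\mu)=\sum_{j\ge0}a_j(2^{-j}\mu)$, and the functions $2^{j\alpha}a_j$ are
uniformly bounded in every $C^N[-2,2]$. By Fourier inversion,
\[
 e^\mu a_j(\mu)=\int_\R\psi_j(s)e^{is\mu}\,ds,\qquad
 |\psi_j(s)|\lesssim2^{-j\alpha}(1+|s|)^{-\beta-2}.
\]
Consequently
\[
 a(\sqrt G)e^{it\sqrt G}=\sum_{j\ge0}\int_\R\psi_j(s)\,e^{-z_{j,s}\sqrt G}\,ds,
 \qquad z_{j,s}:=2^{-j}(1-is)-it .
\]
Since $|z_{j,s}|/\re z_{j,s}\le2^j(1+|t|)(1+|s|)$, it follows from
\eqref{poissonp} that
\[
 \|a(\sqrt G)e^{it\sqrt G}\|_{p\to p}\lesssim\sum_{j\ge0}2^{j(\beta-\alpha)}<\infty .
\]

The choice $a(\mu)=(1+\mu^2)^{-\alpha/2}$ settles the first two operators. The
multiplier of the third is
\[
 (1+\mu^2)^{(1-\alpha)/2}\,\chi(\mu)\frac{\sin t\mu}{\mu}
 +(1+\mu^2)^{(1-\alpha)/2}\,\frac{1-\chi(\mu)}{2i\mu}\,
 \big(e^{it\mu}-e^{-it\mu}\big).
\]
The first term lies in $C_0^\infty(\R)$, and the coefficient of $e^{\pm it\mu}$ is
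a symbol of order $-\alpha$. So the above bound, at the times $0$ and $\pm t$,
applies.
\end{proof}

\subsection{Reduction to an estimate for one integral}

Fix $y\in\R^n$ and $z\in\C$ with $|z|=1$ and $\eps:=\re z>0$. Put $k:=(n+11)/2$ and
\begin{equation}\label{defs}
 W(\tau):=\Big(\frac{\tau}{\sinh z\tau}\Big)^{n/2},\qquad
 g(\tau):=z+\tau A(z\tau),\qquad D(\tau):=g(\tau)-i\tau u .
\end{equation}
The functions $W$ and $g$ are even and smooth on $\R$, and $W$ decays
exponentially. By \eqref{pf}, with $\zeta=z\tau$,
\begin{equation}\label{E}
 \re D=\eps(1+E),\qquad E:=\tau^2\sum_{j\in\Z}\frac{c_j}{|\zeta_j|^2}\ \ge\ c_0 .
\end{equation}
We may therefore define, with the principal branch of the power,
\[
 K(x,u):=\int_\R W(\tau)D(\tau)^{-k}\,d\tau .
\]

\begin{prop}\label{main}
Uniformly in $y$ and $z$,
\[
 \iint|K(x,u)|\,dx\,du\lesssim\eps^{3/2-k}\log(2/\eps)
 =\eps^{-4-n/2}\log(2/\eps).
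\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{T2}, assuming Proposition \ref{main}]
For $\mu\ge0$ and $\omega\in\C\setminus(-\infty,0]$ put
\[
 \Phi(\omega,\mu):=\omega^{-1/2}e^{-\mu\sqrt\omega},\qquad
 \Psi:=\partial_\omega^4\Phi .
\]
We first estimate $\Psi(\omega,\sqrt G)$ and then integrate four times. The
derivatives serve only to make $k$ conveniently large.

\smallskip
\emph{The kernel of $\Psi(z^2,\sqrt G)$.} For $\omega>0$ the classical
subordination formula reads
\[
 \Phi(\omega,\mu)=\frac1{\sqrt{2\pi}}\int_0^\infty
 e^{-(\omega r+\mu^2/r)/2}\,r^{-1/2}\,dr .
\]
Differentiate four times, put $\omega=z^2$ and replace $r$ by $r/z$. This gives
\begin{equation}\label{sub}
 \Psi(z^2,\mu)=\frac{z^{-9/2}}{16\sqrt{2\pi}}\int_0^\infty
 e^{-z(r+\mu^2/r)/2}\,r^{7/2}\,dr
\end{equation}
for $z>0$, and hence for $\re z>0$ by analytic continuation. Now let $|z|=1$.
By \eqref{mehler} with $s=z/(2r)$ and $\eta=r\tau$, the operator
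$e^{-z(r+G/r)/2}$ has the kernel
\[
 \Big(\frac r{2\pi}\Big)^{1+n/2}\int_\R W(\tau)\,
 e^{-r(g(\tau)-2i\tau(u-u'))/2}\,d\tau ,
\]
where $(y,u')$ is the input variable. We insert this into \eqref{sub}. Since
$\re g\ge\eps$, Fubini's theorem applies. The total power of $r$ is $k-1$, and
$\int_0^\infty r^{k-1}e^{-rD/2}\,dr=2^k\Gamma(k)D^{-k}$. Thus the kernel of
$\Psi(z^2,\sqrt G)$ is $C_n\,z^{-9/2}K(x,2(u-u'))$.

We have $\Psi(r^2\omega,\mu)=r^{-9}\Psi(\omega,r\mu)$ for $r>0$. So Proposition
\ref{main} and \eqref{scale} yield, for all $\omega\in\C\setminus(-\infty,0]$,
\begin{equation}\label{Psi}
 \|\Psi(\omega,\sqrt G)\|_{1\to1}\lesssim
 |\omega|^{-9/2}\,\eps(\omega)^{-4-n/2}\log\frac2{\eps(\omega)},
 \qquad \eps(\omega):=\cos\frac{\arg\omega}2 .
\end{equation}

\smallskip
\emph{Integration.} By \eqref{scale} and complex conjugation, it suffices to prove
the theorem for $|z|=1$ and $\im z\ge0$. Put $\omega_s:=z^2+is$ for $s\ge0$. Since
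$|\Phi|\le|\omega|^{-1/2}$, Cauchy's estimates give
$\partial_\omega^j\Phi(\omega_s,\mu)=O(s^{-j-1/2})$ as $s\to\infty$, uniformly in
$\mu$. Repeated integration by parts then shows that
\[
 e^{-z\mu}=\frac z6\int_0^\infty s^3\,\Psi(\omega_s,\mu)\,ds .
\]
We have $(1+s)/2\le|\omega_s|\le1+s$ and
\[
 \eps(\omega_s)\ge\frac{\eps+s}{2(1+s)}\ge\frac\eps2 .
\]
Indeed, if $\re z^2\ge0$, then $\eps(\omega_s)\ge1/2$. Otherwise $\im z\ge1/2$, so
that $\im\omega_s\ge\eps+s$, and we use $\cos(\theta/2)\ge\frac12\sin\theta$ for
$0\le\theta\le\pi$. Now \eqref{Psi} gives
\[
 \|e^{-z\sqrt G}\|_{1\to1}\lesssim\log\frac2\eps\,
 \Big(\int_0^1\frac{s^3\,ds}{(\eps+s)^{4+n/2}}+\int_1^\infty\frac{ds}{s^{3/2}}\Big)
 \lesssim\eps^{-n/2}\log\frac2\eps .\qedhere
\]
\end{proof}

\section{Preparations}

From now on $y$ and $z$ are fixed as in Proposition \ref{main}, and a prime
denotes $\partial_\tau$. We write
\[
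 \zeta=z\tau=\delta+i\theta,\qquad \delta=\eps\tau,\qquad \tau_0:=\frac1{1+|y|},
\]
and we define two smooth, even, positive functions of $\tau$ by
\[
 \kappa:=\Big|\frac{\sinh\delta}{\sinh\zeta}\Big|,\qquad
 \rho:=\Big(\frac{\kappa}{\tau^2+\tau_0^2}\Big)^{1/2}.
\]
We will measure $D$ in units of $\eps$, and $D'$ in units of $\rho$.

\subsection{Calculations for $D$ and $W$}

\begin{lemma}\label{calc}
For all $\tau\in\R$ and all $(x,u)$ the following hold.
\begin{itemize}
\item[(a)] $\eps\le\kappa\le1$, and $|\delta|\le\kappa|\zeta_j|$ for every $j\in\Z$.
\item[(b)] $|\tau D'-D-z(E-1)|\le2\kappa E$.
\item[(c)] $\eps|D''|\lesssim(1+E)\rho^2$.
\item[(d)] $\eps\big(|W'/W|+|\rho'/\rho|\big)\lesssim(1+|\delta|)\,|\tau|\,\rho^2$.
\end{itemize}
\end{lemma}

\begin{proof}
By continuity we may assume $\tau\ne0$.

(a) Since $|\sinh\zeta|^2=\sinh^2\delta+\sin^2\theta$, we have
\[
 1\le\frac1{\kappa^2}=1+\frac{\sin^2\theta}{\sinh^2\delta}
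 \le1+\frac{(\theta-\pi j)^2}{\delta^2}=\frac{|\zeta_j|^2}{\delta^2}.
\]
The case $j=0$ gives $\kappa\ge\eps$.

(b) By \eqref{defs} and \eqref{pf},
\[
 \tau D'-D=\tau g'-g=-z-z\tau^2\sum_jc_j\zeta_j^{-2}.
\]
So the left side of (b) equals
$\tau^2\big|\sum_jc_j(\zeta_j^{-2}+|\zeta_j|^{-2})\big|$. By (a),
\[
 \big|\zeta_j^{-2}+|\zeta_j|^{-2}\big|
 =\frac{|\zeta_j+\bar\zeta_j|}{|\zeta_j|^3}
 =\frac{2|\delta|}{|\zeta_j|^3}\le\frac{2\kappa}{|\zeta_j|^2},
\]
and (b) follows from the definition of $E$.

(c) Differentiating \eqref{pf} gives $D''=g''=2\pi iz\sum_jj\,c_j\zeta_j^{-3}$. By
(a) we have $\pi|j|\le|\tau|+|\zeta_j|\le2\kappa|\zeta_j|/\eps$. Hence
\[
 \eps|D''|\le4\kappa S,\qquad S:=\sum_{j\ne0}c_j|\zeta_j|^{-2}.
\]
If $|\tau|\ge\tau_0$, we use $S\le E/\tau^2$. If $|\tau|\le\tau_0$, then
$|\zeta_j|\ge|j|$ for $j\ne0$, and
\[
 c_j\le(|x-y|+2|y|)^2\le4(1+c_0)(1+|y|)^2\le4(1+E)/\tau_0^2 .
\]
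In both cases $S\lesssim(1+E)/(\tau^2+\tau_0^2)$.

(d) With $h(w):=\coth w-1/w$ we have
\[
 \frac{W'}W=-\frac n2\,z\,h(\zeta),\qquad
 \frac{\rho'}\rho=\frac{\eps h(\delta)-\re(z\,h(\zeta))}2-\frac{\tau\rho^2}{\kappa}.
\]
The last term obeys the required bound because $\kappa\ge\eps$. It remains to show
that
\[
 \eps|h(\delta)|+|h(\zeta)|\lesssim(1+|\delta|)\,|\tau|\,\rho^2/\eps .
\]
For $|\tau|\le1$ the left side is $O(|\tau|)$, and $\rho^2\ge\eps/2$. For
$|\tau|\ge1$ we use $\eps\le\kappa$ and $|\cosh\zeta|\le\cosh\delta$. They show
that each of $1/|\tau|$, $\eps|\coth\delta|$ and $|\coth\zeta|$ is at most
\[
 \kappa|\coth\delta|\le(1+|\delta|)\frac{\kappa}{\eps|\tau|}
 \le2(1+|\delta|)\frac{|\tau|\rho^2}{\eps}.\qedhere
\]
\end{proof}

\subsection{An affine change of coordinates}

\begin{lemma}\label{coord}
For $\tau>0$ there are $x_0\in\R^n$ and $\ell>0$, independent of $x$ and $u$, such
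that in the coordinate $\xi:=(x-x_0)/\ell$
\[
 E=|\xi|^2+b,\qquad b:=|y|^2\,\frac{\tau\tanh\eps\tau}{\eps}.
\]
Moreover, $|W|\,\ell^n\sqrt\kappa\le\sqrt{\eps/\cosh\delta}$.
\end{lemma}

\begin{proof}
We take real parts in the definition \eqref{mehler} of $A$ and complete the
square, using $|\sinh\zeta|^2=\cosh^2\delta-\cos^2\theta$:
\begin{align*}
 \re A(\zeta)&=\frac{\sinh\delta}{|\sinh\zeta|^2}
 \big((|x|^2+|y|^2)\cosh\delta-2x\cdot y\cos\theta\big)\\
 &=\frac{\kappa\cosh\delta}{|\sinh\zeta|}\,
 \Big|x-\frac{\cos\theta}{\cosh\delta}\,y\Big|^2+|y|^2\tanh\delta .
\end{align*}
Since $E=(\tau/\eps)\re A(\zeta)$, the first assertion holds with
\[
 x_0:=\frac{\cos\theta}{\cosh\delta}\,y,\qquad
 \ell^2:=\frac{|\sinh\zeta|}{\tau}\cdot\frac{\eps}{\kappa\cosh\delta}.
\]
Thus $|W|\ell^n=(\eps/(\kappa\cosh\delta))^{n/2}$. The base is at most $1$ by Lemma
\ref{calc}(a), so this is at most $(\eps/(\kappa\cosh\delta))^{1/2}$.
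\end{proof}

\section{The proof of Proposition \ref{main}}

Define
\[
 X:=\frac{|D|}\eps,\qquad Y:=\Big(1+\frac{|D'|^2}{\rho^2}\Big)^{1/2}.
\]
Then $X\ge1+E$ by \eqref{E}, and $Y\ge1$. We use Lemma \ref{calc}(b) in both
directions. Together with $\eps\le\kappa\le1$ and $|\tau|\rho\le\sqrt\kappa$, it
gives
\begin{align}
 |\tau D'|&\le|D|+|E-1|+2\kappa E\le4X,\label{one}\\
 |E-1|&\le|\tau D'|+|D|+2\kappa E\le\sqrt\kappa\,Y+3\kappa X\le4\sqrt\kappa\,XY .
 \label{two}
\end{align}

\subsection{Integration by parts}

\begin{lemma}\label{ibp}
For all $(x,u)$,
\[
 |K(x,u)|\lesssim\eps^{-k}\int_\R(1+|\delta|)\,|W|\,X^{2-k}\,Y^{-2}\,d\tau .
\]
\end{lemma}

\begin{proof}
Put $V:=\overline{D'}/(|D'|^2+\rho^2)$, so that $1=Y^{-2}+VD'$. Then
\begin{equation}\label{parts}
 K=\int_\R WY^{-2}D^{-k}\,d\tau+\frac1{k-1}\int_\R(WV)'\,D^{1-k}\,d\tau .
\end{equation}
There are no boundary terms, because $W$ decays exponentially, $|D|\ge\eps$ and
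$|V|\le1/\rho\le(1+|\tau|)/\sqrt\eps$. The first integral obeys the asserted bound
since $X\ge1$. For the second, the quotient rule gives
\[
 |(WV)'|\le\frac{|W|}{\rho^2Y^2}
 \Big(3|D''|+|D'|\,\Big|\frac{W'}W\Big|+2|D'|\,\Big|\frac{\rho'}\rho\Big|\Big).
\]
By Lemma \ref{calc}(c), (d) and \eqref{one},
\[
 \eps|(WV)'|\lesssim(1+|\delta|)\,|W|\,(1+E+|\tau D'|)\,Y^{-2}
 \lesssim(1+|\delta|)\,|W|\,XY^{-2}.
\]
We insert this and $|D|=\eps X$ into \eqref{parts}.
\end{proof}

\subsection{Integration in $u$ and $x$}

Put
\[
 J(\tau):=\iint X^{2-k}\,Y^{-2}\,du\,dx .
\]
This function is even, since $X$ and $Y$ are invariant under
$(\tau,u)\mapsto(-\tau,-u)$.

\begin{lemma}\label{space}
For $\tau>0$,
\[
 J(\tau)\lesssim\ell^n\sqrt\kappa\,
 \min\Big\{\frac1{\tau_0},\ \frac{\eps}{\tau\,|1-b|^{1/2}}\Big\}.
\]
\end{lemma}

\begin{proof}
We have $X^2\ge1+(\im g-\tau u)^2/\eps^2$ and $Y^2\ge1+(\im g'-u)^2/\rho^2$. Hence,
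for every $x$,
\begin{equation}\label{uint}
 \int X^{-2}\,du\le\frac{\pi\eps}\tau,\qquad \int Y^{-2}\,du\le\pi\rho .
\end{equation}
By Lemma \ref{coord}, $X\ge1+|\xi|^2$ and $dx=\ell^n\,d\xi$. The second inequality
in \eqref{uint} thus gives
\[
 J\le\pi\rho\,\ell^n\int_{\R^n}(1+|\xi|^2)^{2-k}\,d\xi
 \lesssim\ell^n\sqrt\kappa/\tau_0 .
\]

For the other bound, \eqref{two} shows that $\kappa+(E-1)^2\le17\kappa X^2Y^2$.
Since $6-k=(1-n)/2$, we also have $X^{6-k}\le|\xi|^{1-n}$. Therefore
\[
 X^{2-k}Y^{-2}\le17\,X^{-2}\,|\xi|^{1-n}\,\frac{\kappa}{\kappa+(|\xi|^2+b-1)^2}.
\]
The first inequality in \eqref{uint} and polar coordinates in $\xi$ give
\[
 J\lesssim\frac{\eps\,\ell^n}\tau\int_0^\infty\frac{\kappa\,ds}{\kappa+(s^2+b-1)^2}.
\]
The last integral equals
\[
 \sqrt\kappa\,\im\int_0^\infty\frac{ds}{s^2+b-1-i\sqrt\kappa}
 =\frac\pi2\sqrt\kappa\,\im\,(b-1-i\sqrt\kappa)^{-1/2}
 \le\frac\pi2\,\frac{\sqrt\kappa}{|1-b|^{1/2}} .\qedhere
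\]
\end{proof}

\subsection{Integration in $\tau$}

We combine Lemmas \ref{ibp}, \ref{space} and \ref{coord}, and use
$(1+\delta)(\cosh\delta)^{-1/2}\lesssim(1+\delta)^{-1}$ for $\delta\ge0$. This
gives
\[
 \iint|K|\,dx\,du\lesssim\eps^{1/2-k}\,I,\qquad
 I:=\int_0^\infty\min\Big\{\frac1{\tau_0},\ \frac{\eps}{\tau\,|1-b|^{1/2}}\Big\}
 \frac{d\tau}{1+\eps\tau}.
\]
It remains to show that $I\lesssim\eps\log(2/\eps)$. The following four sets cover
$(0,\infty)$.
\begin{itemize}
\item[(i)] $\tau\le\eps\tau_0$. The first entry of the minimum shows that the
contribution to $I$ is at most $\eps$.

\item[(ii)] $b\ge1/2$. This set is empty if $y=0$. Otherwise $b$ is increasing in
$\tau$ and $b'/b\ge1/\tau$. So the contribution is at most
\[
 \eps\int_{1/2}^\infty\frac{db}{b\,|1-b|^{1/2}}\lesssim\eps .
\]

\item[(iii)] $b<1/2$ and $\tau\ge1/\eps$. The contribution is at most
$\sqrt2\int_{1/\eps}^\infty\tau^{-2}\,d\tau=\sqrt2\,\eps$.

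\item[(iv)] $b<1/2$ and $\eps\tau_0\le\tau\le1/\eps$. Here
$\tanh\eps\tau\ge\eps\tau/2$, so $|y|^2\tau^2\le2b<1$. Hence
$\tau/\tau_0=\tau+|y|\tau\le2/\eps$, and the contribution is at most
\[
 \sqrt2\,\eps\int_{\eps\tau_0}^{2\tau_0/\eps}\frac{d\tau}\tau
 =\sqrt2\,\eps\log\frac2{\eps^2}.
\]
\end{itemize}
Proposition \ref{main} is proved, and with it Theorems \ref{T2} and \ref{T1}.
\qed

\begin{remark}
After a rescaling of the central variable, the heat kernel of the sub-Laplacian on
the Heisenberg group of dimension $2m+1$ is the heat kernel of $G$ for $n=2m$ with
pole at the origin. The case $y=0$ of Proposition \ref{main}, together with the
reductions of Section 3, therefore also proves the theorem of M\"uller and Stein
\cite{MSt}.
\end{remark}

\section*{Index of notation}
\addcontentsline{toc}{section}{Index of notation}

\begin{tabular}{ll}
$A$;\ \ $c_j$, $\zeta_j$ & \eqref{mehler};\ \ \eqref{pf}\\
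$W$, $g$, $D$;\ \ $E$ & \eqref{defs};\ \ \eqref{E}\\
$\eps$, $k$, $K$ & Section 3.2\\
$\delta$, $\theta$, $\tau_0$, $\kappa$, $\rho$ & beginning of Section 4\\
$\xi$, $\ell$, $b$ & Lemma \ref{coord}\\
$X$, $Y$, $J$ & Section 5
\end{tabular}

\end{document}
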